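\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb F}

\title{Anticommuting Letters for Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 94B27; Secondary 15A75}

\begin{document}

\begin{abstract}
An $(n,k,d,\alpha,\beta,M)$-ERRC (exact-repair regenerating code) spreads $M$
symbols over $n$ nodes of capacity $\alpha$, so that $k$ nodes suffice for
reading and $d$ messages of $\beta$ symbols suffice for rebuilding a node.
We give a short, self-contained proof that the parameters of cascade and moulin
codes are attained over every field with at least $n$ elements.
The file is a solution of one equation, $x_1\phi_1+\dots+x_d\phi_d=0$, in an
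algebra on $d$ letters, $k$ of which square to zero and anticommute with every
letter.
Downloading and repairing each amount to a change of letters followed by a
comparison of coefficients.
The same argument repairs several nodes at once.
\end{abstract}

\maketitle

\section{Introduction}

A file kept in a distributed storage system has to outlive the nodes that hold
it. A reader should need only some of the nodes, and a lost node should be
rebuilt from the survivors with little traffic. The next definition quantifies
both demands. Symbols are elements of a field $\F$, and $[n]$ stands for
$\{1,\dots,n\}$.

\begin{dfn}[{see \cite{DGWWR10,RSK11}}]\label{dfn:errc}
An \emph{$(n,k,d,\alpha,\beta,M)$-ERRC} encodes a file of $M$ symbols into the
contents of $n$ nodes, subject to three conditions.
(a)~The content of a node consists of $\alpha$ symbols.
(b)~The file is determined by the contents of any $k$ nodes.
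(c)~Given a node $f$ and any $d$ other nodes, called \emph{helpers}, each helper
can compute $\beta$ symbols from its own content so that these $d\beta$ symbols
determine the content of~$f$.
\end{dfn}

One would like both $\alpha/M$ and $\beta/M$ to be small. Dimakis et al.\
\cite{DGWWR10} found the trade-off between the two when the rebuilt node is
allowed to differ from the lost one. Its ends are the minimum-storage (MSR) and
minimum-bandwidth (MBR) points. Product-matrix codes \cite{RSK11} reach the MBR
point with exact repair, and also the MSR point if $d\ge2k-2$. Between the ends,
Tian \cite{Tian14} showed that exact repair can cost strictly more. The survey
\cite{RBSVKK22} covers the many works that followed.

For $k=d$, Elyasi and Mohajer introduced determinant codes \cite{EM16,EM19},
which a recent preprint of Tian \cite{Tian26} proves optimal even among
nonlinear codes. For $k\le d$, they joined determinant codes along a tree to form
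\emph{cascade codes} \cite{EM20}, and conjectured that these are optimal. Duursma
and Li \cite{DL19} gave a combinatorial construction for $n=d+1$. Duursma, Li,
and Wang \cite{DLW21} then obtained all the cascade parameters from multilinear
algebra; they call the result \emph{moulin code}. Patra and Barg \cite{PB22}
adapted both families to repair on graphs.

Here is the main theorem of \cite{DLW21}. Its parameters are those of
\cite[Theorem~1]{EM20} at mode $s-1$.

\begin{thm}[main theorem]\label{thm:main}
Let $n,k,d,s$ be integers with $n-1\ge d\ge k\ge s-1\ge1$, and let $\F$ be any
field with at least $n$ elements. Then an $(n,k,d,\alpha,\beta,M)$-ERRC over $\F$
exists for
\begin{align}
\alpha&=\sum_{p+q=s-1}(d-k)^p\binom kq,\label{for:alpha}\\
\beta&=\sum_{p+q=s-2}(d-k)^p\binom{k-1}q,\label{for:beta}\\
M&=\sum_{p+q=s-1}d(d-k)^p\binom kq-\sum_{p+q=s}(d-k)^p\binom kq,\label{for:em}
\end{align}
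where the sums run over nonnegative $p$ and $q$.
\end{thm}

The purpose of this paper is a simpler proof of Theorem~\ref{thm:main}. We take
the file to be an element of the kernel of multiplication in a graded algebra.
The algebra is determined by a $d$-dimensional space and a $k$-dimensional
subspace, with no choice of complement. We are therefore free to pick new
generators for each download and each repair, and we pick them so that the nodes
in question store coordinates of the file. After that, conditions (b) and (c)
take a few lines each, and $\alpha$, $\beta$, $M$ come from counting words.

The closest earlier work is \cite{DLW21}. Indeed, our code is moulin code up to
reordering and signs, as Appendix~\ref{sec:connection} shows. The idea of pairing
tensor powers with exterior powers belongs to that paper, and we keep its
conditions (Sd) and (Sk) on the nodes. Storing linear combinations of $d$ rows,
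and inverting a Vandermonde matrix during repair, goes back to \cite{RSK11}.
Changing basis to make chosen nodes systematic is also an old device; see, e.g.,
\cite{CJM10}. What we add is the description by an algebra, in which that change
of basis visibly leaves the parity checks as they are, together with the proof
that results. No lemma of the earlier papers is used.

The bandwidth found in \cite{DLW21} for simultaneous failures follows as well.

\begin{pro}[bulk repair]\label{pro:bulk}
Let $1\le c\le\min(k,n-d)$. In the code built for Theorem~\ref{thm:main}, the
contents of any $c$ nodes can be computed from
\begin{equation}\label{for:betac}
\beta_c=\sum_{p+q=s-2}(d-k)^p\left(\binom k{q+1}-\binom{k-c}{q+1}\right)
\end{equation}
symbols sent by each of any $d$ other nodes.
\end{pro}

\subsection{Organization}
Section~\ref{sec:algebra} defines the algebra and finds its bases.
Section~\ref{sec:example} works out a small example.
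Section~\ref{sec:general} proves Theorem~\ref{thm:main}; it relies on
Section~\ref{sec:algebra} alone.
Section~\ref{sec:multiple} proves Proposition~\ref{pro:bulk}.
Section~\ref{sec:discussion} compares the proof with earlier ones.

\section{Algebraic Foundation}\label{sec:algebra}

Let $X=\F^d$, and let $Z\subseteq X$ be the span of the first $k$ coordinate
vectors. We write $T(\cdot)$ for the tensor algebra and $\Lambda(\cdot)$ for the
exterior algebra of a space.

\subsection{The algebra}
Let $A$ be the quotient of $T(X)$ by the relations
\begin{equation}\label{equ:relations}
zz=0\quad\text{and}\quad zx=-xz\qquad\text{for all $z\in Z$ and $x\in X$}.
\end{equation}
The relations are homogeneous, so $A=\bigoplus_{m\ge0}A_m$, where $A_m$ is spanned
by the products of $m$ vectors of $X$.

\subsection{Standard words}
An \emph{alphabet} is any basis $x_1,\dots,x_d$ of $X$ such that
$x_1,\dots,x_k$ span $Z$. Its members are \emph{letters}, and products of letters
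are \emph{words}. A word is \emph{standard} if it has the form
\[
x_{i_1}\dotsm x_{i_p}\,x_{j_1}\dotsm x_{j_q},\qquad
i_1,\dots,i_p>k,\qquad j_1<\dots<j_q\le k,
\]
with $p,q\ge0$. The indices $i_1,\dots,i_p$ may repeat and may come in any order.

\begin{lem}[standard basis]\label{lem:basis}
For every alphabet, each word equals $0$ or $\pm$ a standard word with the same
letters, and the standard words form a basis of $A$. In particular,
\begin{equation}\label{for:dim}
\dim A_m=\sum_{p+q=m}(d-k)^p\binom kq.
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{equ:relations} to move the letters that lie in $Z$ to the right end of
a word and to sort them. This changes at most the sign, and the word vanishes if
one of these letters repeats. So the first claim holds, and the standard words
span $A$.

For independence, let $Y$ be the span of $x_{k+1},\dots,x_d$, so that
$X=Y\oplus Z$. Give $T(Y)\otimes\Lambda(Z)$ the usual graded product
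\[
(\eta_1\otimes\zeta_1)(\eta_2\otimes\zeta_2)
=(-1)^{\deg\zeta_1\deg\eta_2}\,\eta_1\eta_2\otimes(\zeta_1\wedge\zeta_2).
\]
It is associative, since both bracketings of a triple product give the sign
exponent $\sum_{i<j}\deg\zeta_i\deg\eta_j$. For $z\in Z$, the element $1\otimes z$
squares to zero and anticommutes with all of $Y\otimes1$ and $1\otimes Z$. Hence
the linear map $y+z\mapsto y\otimes1+1\otimes z$ respects \eqref{equ:relations}
and extends to an algebra homomorphism $A\to T(Y)\otimes\Lambda(Z)$. The standard
words are sent to the tensors
$(x_{i_1}\otimes\dots\otimes x_{i_p})\otimes(x_{j_1}\wedge\dots\wedge x_{j_q})$,
and these are linearly independent.
\end{proof}

\section{The Special Case \texorpdfstring{$(k,d,s)=(2,3,3)$}{(k,d,s)=(2,3,3)}}
\label{sec:example}

This section is only an illustration. Take an alphabet $x_1,x_2,x_3$ and
abbreviate $x_3$ to $y$. A file will be a triple of elements of $A_2$,
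\[
\phi_i=\phi_{i1}\,yy+\phi_{i2}\,yx_1+\phi_{i3}\,yx_2+\phi_{i4}\,x_1x_2
\qquad(i=1,2,3),
\]
such that $x_1\phi_1+x_2\phi_2+y\phi_3=0$. In standard words, this equation is
\[
\phi_{31}\,yyy+(\phi_{32}+\phi_{11})\,yyx_1+(\phi_{33}+\phi_{21})\,yyx_2
+(\phi_{34}-\phi_{13}+\phi_{22})\,yx_1x_2=0.
\]
So the file is a $3$-by-$4$ array subject to four independent checks, and $M=8$.
Every node stores a linear combination of the rows, and $\alpha=4$.

Suppose that two of the nodes store rows $1$ and $2$. The checks then give
row~$3$, so these nodes recover the file. Suppose next that the node with row~$1$
fails. Three helpers send their coefficients of $yx_1$ and $x_1x_2$, the
$\beta=2$ words that contain $x_1$. If the helpers hold independent combinations
of the rows, this reveals columns $2$ and $4$. The two entries of row~$1$ that
are still missing are $\phi_{11}=-\phi_{32}$ and
$\phi_{13}=\phi_{34}+\phi_{22}$.

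This seems to favor two particular nodes. But the four checks look the same in
every alphabet, and we shall see that any two nodes store rows $1$ and $2$ in a
suitable alphabet.

\section{The General Code}\label{sec:general}

We now prove Theorem~\ref{thm:main}.

\subsection{File format and \texorpdfstring{$M$}{M}}
A file is an element $\phi$ of the kernel of the multiplication map
\[
\mu\colon X\otimes A_{s-1}\longrightarrow A_s,\qquad x\otimes a\longmapsto xa.
\]
The map is onto, as every word of length $s$ has a first letter. So the files
form a space of dimension $d\dim A_{s-1}-\dim A_s$. By \eqref{for:dim}, this is
the number $M$ in \eqref{for:em}.

\subsection{Node configuration and \texorpdfstring{$\alpha$}{alpha}}
\label{sec:node}
Give each node $h\in[n]$ a linear functional $u_h$ in the dual space $X^\vee$, in
such a way that
\begin{itemize}
\item[(Sd)] any $d$ of the $u_h$ form a basis of $X^\vee$; and
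\item[(Sk)] any $k$ of the $u_h$ restrict to a basis of $Z^\vee$.
\end{itemize}
Section~\ref{sec:field} supplies such functionals. Node $h$ stores
\[
C_h=(u_h\otimes\mathrm{id})(\phi)\in A_{s-1}.
\]
This takes $\dim A_{s-1}$ symbols, which is the number $\alpha$ in
\eqref{for:alpha}.

No alphabet was used to define the code, so we may analyze it in any alphabet.
Given distinct nodes $h_1,\dots,h_k$, let $x_1,\dots,x_k$ be the basis of $Z$ dual
to $u_{h_1},\dots,u_{h_k}$; it exists by (Sk). Also by (Sk), the common kernel of
these $k$ functionals is a complement of $Z$ in $X$. Let $x_{k+1},\dots,x_d$ be a
basis of that kernel. We call this alphabet \emph{adapted} to $h_1,\dots,h_k$.
Write $\phi=\sum_{i=1}^dx_i\otimes\phi_i$ with $\phi_i\in A_{s-1}$. Then
$\mu(\phi)=0$ reads
\begin{equation}\label{equ:check}
x_1\phi_1+x_2\phi_2+\dots+x_d\phi_d=0,
\end{equation}
and the node contents are
\begin{equation}\label{equ:content}
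C_h=\sum_{i=1}^du_h(x_i)\,\phi_i\quad\text{for $h\in[n]$};\qquad
\text{in particular,}\quad C_{h_j}=\phi_j\quad\text{for $j\in[k]$}.
\end{equation}

\subsection{Download scheme}
Take any $k$ nodes and an alphabet adapted to them. The nodes hand over
$\phi_1,\dots,\phi_k$. By \eqref{equ:check}, we then know the sum
\[
x_{k+1}\phi_{k+1}+\dots+x_d\phi_d.
\]
If $i>k$ and $w$ is a standard word, then $x_iw$ is a standard word, and distinct
pairs $(i,w)$ give distinct words. So the coefficient of $x_iw$ in the sum is the
coefficient of $w$ in $\phi_i$. By Lemma~\ref{lem:basis}, we can read off
$\phi_{k+1},\dots,\phi_d$, and the file is recovered.

\subsection{Repair scheme and \texorpdfstring{$\beta$}{beta}}\label{sec:repair}
Let node $f$ fail. Fix any list of $k$ distinct nodes that begins with $h_1=f$,
and an alphabet adapted to it. The lost content is $\phi_1$.

Let $B\subseteq A$ be the unital subalgebra generated by $x_2,\dots,x_d$. By
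Lemma~\ref{lem:basis}, the standard words that avoid $x_1$ form a basis of $B$.
Left multiplication by $x_1$ takes them, up to sign, bijectively to the standard
words that contain $x_1$. Hence every $a\in A$ has a unique expression
\[
a=a'+x_1a''\qquad\text{with $a',a''\in B$},
\]
and $a''$ depends linearly on $a$.

Helper $h$ sends $C_h''$. This is a combination of the standard words of length
$s-2$ that avoid $x_1$, and the number of such words is the $\beta$ in
\eqref{for:beta}. By \eqref{equ:content},
\[
C_h''=\sum_{i=1}^du_h(x_i)\,\phi_i''.
\]
As $h$ runs over the $d$ helpers, the matrix $[u_h(x_i)]$ is invertible by (Sd).
The messages therefore determine $\phi_1'',\dots,\phi_d''$. They determine the
lost content too, by the \emph{repairing rule}
\begin{equation}\label{equ:repair}
\phi_1=x_1\phi_1''+x_2\phi_2''+\dots+x_d\phi_d''.
\end{equation}
To prove the rule, substitute $\phi_i=\phi_i'+x_1\phi_i''$ into
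\eqref{equ:check}. Since $x_1\in Z$, we have $x_1x_1=0$ and $x_ix_1=-x_1x_i$, and
the result is
\[
\sum_{i=2}^dx_i\phi_i'+x_1\Bigl(\phi_1'-\sum_{i=2}^dx_i\phi_i''\Bigr)=0.
\]
The first sum and the expression in parentheses both lie in $B$, so both vanish
by uniqueness. Thus $\phi_1'=\sum_{i=2}^dx_i\phi_i''$, and adding $x_1\phi_1''$ to
each side gives \eqref{equ:repair}.

\subsection{Field size}\label{sec:field}
Since $\lvert\F\rvert\ge n$, there are distinct $t_1,\dots,t_n\in\F$. Put
\[
u_h(b_0,\dots,b_{d-1})=b_0+b_1t_h+\dots+b_{d-1}t_h^{d-1}.
\]
Then (Sd) and (Sk) assert that Vandermonde matrices of orders $d$ and $k$ on
distinct points are invertible, which they are. The proof of
Theorem~\ref{thm:main} is complete.\qed

\section{Repair Several Failures}\label{sec:multiple}

We prove Proposition~\ref{pro:bulk}. Extend the failed nodes $h_1,\dots,h_c$ to a
list of $k$ distinct nodes, and take an alphabet adapted to the list. Helper $h$
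expands $C_h$ in standard words. It sends the coefficients of those words that
contain at least one of $x_1,\dots,x_c$. The number of such words is
\[
\sum_{p+q=s-1}(d-k)^p\left(\binom kq-\binom{k-c}q\right).
\]
The term with $q=0$ is zero, and shifting $q$ by one gives \eqref{for:betac}.

Fix $j\in[c]$. Exchanging $h_1$ with $h_j$ and $x_1$ with $x_j$ gives another
list with an adapted alphabet, and the standard words change only by signs. For
that alphabet, the message that Section~\ref{sec:repair} asks of helper $h$
consists, up to signs, of the coefficients of the words that contain the letter
$x_j$. All of these have been sent. So node $h_j$ is repaired, for every
$j\in[c]$.\qed

If more than $k$ nodes fail and $d$ helpers remain, then $\beta_k$ symbols per
helper are enough, because $k$ repaired nodes determine the file.

\section{Discussion}\label{sec:discussion}

The proof in \cite{EM20} builds a tree of signed determinant codes, injects
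symbols from parents into children, and solves a recurrence for the parameters.
The proof in \cite{DLW21} replaces the tree by a chain of spaces. It works with
one fixed splitting $U=V\oplus W$ of a $d$-dimensional space. A node's vector
generally has a component in each summand, and each component needs a coboundary
operator of its own. Table~\ref{tab:compare} lists the resulting steps next to
ours.

\begin{table}[ht]
\caption{The steps of the two proofs.}\label{tab:compare}
\centering\small
\begin{tabular}{@{}lp{5.3cm}p{4.3cm}@{}}
\toprule
Step & In \cite{DLW21} & Here\\
\midrule
File format & cowedge-multiplication; general, root, and leaf checks
  & the kernel of multiplication\\[2pt]
Download & induction along the chain & read off first letters\\[2pt]
Repair & two families of coboundary operators; a commutator lemma
  & collect the terms with $x_1$\\[2pt]
Bandwidth & vanishing squares, anticommutation, and a compression lemma
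  & count words\\[2pt]
Bulk repair & a second compression lemma; induction over a triangular grid
  & count words\\
\bottomrule
\end{tabular}
\end{table}

The saving has one source. The relations \eqref{equ:relations} mention $Z$ but no
complement of it, so the complement can be chosen after the nodes are known. A
functional that vanishes on the complement has only one component. The price is
Lemma~\ref{lem:basis}, which is needed for all alphabets but is no harder to
prove for all than for one. The code remains linear and explicit, and a helper's
message does not depend on who the other helpers are.

We have proved achievability only. Whether these parameters are optimal for
$k<d$, as conjectured in \cite{EM20}, is not addressed here.

\appendix

\section{Connection to Earlier Constructions}\label{sec:connection}

Nothing in this appendix is needed for the proofs above.

For $s=2$, the kernel of $\mu\colon X\otimes X\to A_2$ is spanned by the tensors
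$z\otimes z$ and $z\otimes x+x\otimes z$. It is the space of symmetric $d$-by-$d$
matrices whose lower right block of order $d-k$ is zero. These are the message
matrices of the product-matrix MBR code \cite{RSK11}.

For $k=d$, the algebra $A$ is $\Lambda(X)$. Equation \eqref{equ:check} gives one
alternating sum for each $s$-subset of $[d]$, and these are the parity equations
of determinant codes \cite{EM16,EM19}. The map $a\mapsto a''$ is then contraction
with $u_f$, and \eqref{equ:repair} is an instance of the classical Leibniz rule
for contraction.

In general we obtain moulin code. In \cite{DLW21} one has $U=V\oplus W$ with
$\dim V=d-k$ and $\dim W=k$. A file is a functional $\psi$ on
$\bigoplus_{p+q=s-1}T^pV\otimes U\otimes\Lambda^qW$ such that
\begin{equation}\label{equ:moulin}
\psi(\nu\otimes\omega)=\psi\bigl(\nabla(\nu\otimes\omega)\bigr)
\qquad\text{for $\nu\in T^pV$, $\omega\in\Lambda^{s-p}W$, $0\le p\le s$}.
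\end{equation}
The left side is read as zero when $p=0$, and the right side when $p=s$. The
cowedge-multiplication $\nabla$ acts on $\omega$ as the transpose of the wedge
product $W^\vee\otimes\Lambda^{s-p-1}W^\vee\to\Lambda^{s-p}W^\vee$. A node stores
$\psi$ with the middle slot set to its own vector of $U$.

Choose a complement $Y$ of $Z$ and let $U=X^\vee$. Let $V$ and $W$ be the
annihilators of $Z$ and $Y$, respectively, so that $V^\vee=Y$ and $W^\vee=Z$. By
Lemma~\ref{lem:basis}, the rule
\[
x\otimes y_1\dotsm y_p\,z_1\dotsm z_q\longmapsto
(-1)^{\binom p2}\,(y_p\otimes\dots\otimes y_1)\otimes x\otimes
(z_1\wedge\dots\wedge z_q),
\]
where $y_i\in Y$ and $z_j\in Z$, is an isomorphism from $X\otimes A_{s-1}$ to the
space of all functionals on the direct sum above. Let $\psi$ be the image of
$\phi$. The part of $\mu(\phi)$ with $p$ factors from $Y$ has two sources. Either
$x\in Y$ is placed in front of $p-1$ such factors, or $x\in Z$ is moved past $p$
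of them. After the factors from $Y$ are reversed, this part evaluates at
$\nu\otimes\omega$ to
\[
(-1)^{\binom{p-1}2}\psi(\nu\otimes\omega)
+(-1)^{p+\binom p2}\psi\bigl(\nabla(\nu\otimes\omega)\bigr).
\]
The two exponents differ by the odd number $2p-1$. So $\mu(\phi)=0$ is equivalent
to \eqref{equ:moulin}. Finally, applying $u_h$ to the factor $x$ is the same as
setting the middle slot to $u_h$, so the node contents correspond as well.

\begin{thebibliography}{RBSVKK22}

\bibitem[CJM10]{CJM10}
V.~R. Cadambe, S.~A. Jafar, and H.~Maleki.
Distributed data storage with minimum storage regenerating codes---exact and
functional repair are asymptotically equally efficient.
arXiv:1004.4299, 2010.

\bibitem[DGWWR10]{DGWWR10}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran.
Network coding for distributed storage systems.
\emph{IEEE Trans. Inform. Theory}, 56(9):4539--4551, 2010.

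\bibitem[DL19]{DL19}
I.~Duursma and X.~Li.
Johnson graph codes.
arXiv:1912.10388, 2019.

\bibitem[DLW21]{DLW21}
I.~Duursma, X.~Li, and H.-P. Wang.
Multilinear algebra for distributed storage.
\emph{SIAM J. Appl. Algebra Geom.}, 5:552--587, 2021.
Our comparisons refer to the version arXiv:2006.08911.

\bibitem[EM16]{EM16}
M.~Elyasi and S.~Mohajer.
Determinant coding: a novel framework for exact-repair regenerating codes.
\emph{IEEE Trans. Inform. Theory}, 62(12):6683--6697, 2016.

\bibitem[EM19]{EM19}
M.~Elyasi and S.~Mohajer.
Determinant codes with helper-independent repair for single and multiple
failures.
\emph{IEEE Trans. Inform. Theory}, 65(9), 2019. arXiv:1812.01142.

\bibitem[EM20]{EM20}
M.~Elyasi and S.~Mohajer.
Cascade codes for distributed storage systems.
\emph{IEEE Trans. Inform. Theory}, 66(12), 2020. arXiv:1901.00911.

\bibitem[PB22]{PB22}
A.~Patra and A.~Barg.
Node repair on connected graphs, Part II.
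arXiv:2211.00797, 2022.

\bibitem[RBSVKK22]{RBSVKK22}
V.~Ramkumar, S.~B. Balaji, B.~Sasidharan, M.~Vajha, M.~N. Krishnan, and
P.~V. Kumar.
Codes for distributed storage.
\emph{Found. Trends Commun. Inform. Theory}, 19(4):547--813, 2022.

\bibitem[RSK11]{RSK11}
K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar.
Optimal exact-regenerating codes for distributed storage at the MSR and MBR
points via a product-matrix construction.
\emph{IEEE Trans. Inform. Theory}, 57(8):5227--5239, 2011.

\bibitem[Tia14]{Tian14}
C.~Tian.
Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes.
\emph{IEEE J. Sel. Areas Commun.}, 32(5):967--975, 2014.

\bibitem[Tia26]{Tian26}
C.~Tian.
Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair
regenerating codes.
arXiv:2611.40189, 2026.

\end{thebibliography}

\end{document}
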